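\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Car}{\mathcal{C}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\title[A digit criterion for Goss' Riemann hypothesis]{A digit criterion for Goss' generalized Riemann hypothesis over $\FF_p[\theta]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goss conjectured that, at each $p$-adic exponent, all but finitely many zeros of a characteristic $p$ valued $L$-series are simple and have distinct absolute values. We prove this for every Dirichlet character of $\FF_p[\theta]$, of any modulus $\mathfrak{n}$, at every exponent having at least $\deg\mathfrak{n}$ digits different from $0$ and $p-1$, and we determine the absolute values of the large zeros. No ordinarity is assumed. We also prove the conjecture at all integer exponents, and at all exponents when $p=2$. These results hold, more generally, for all specializations of Pellarin's $L$-series at constants. The key fact is that the points $\theta,\theta^p,\theta^{p^2},\ldots$ are in general position for vanishing conditions on exact differentials. This gives an exact recursion, over the digits of the exponent, for the dimension of the kernel of a Cartier operator.
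\end{abstract}

\tableofcontents

\section{Introduction}

Among the examples that guide Pellarin's theory of vectorial Drinfeld modular forms \cite{PEL2} are Eisenstein series whose constant terms are, up to sign, the zeta values
$$\sum_{a\text{ monic}}\frac{a(t_1)\cdots a(t_s)}{a^w}$$
of \cite{PEL1}. Letting the $t_i$ be roots of unity, one obtains the values of Goss' Dirichlet $L$-series. The weight $w$ can be interpolated $p$-adically \cite{GOS1,AP}, and this text is about the zeros of the resulting functions.

The zeros were first located by Wan \cite{WAN}, for the zeta function of $\FF_p[\theta]$: they are simple and no two have the same absolute value. Diaz-Vargas \cite{DV} simplified the proof, and Sheats \cite{SHE} extended the theorem to $\FF_q[\theta]$. Goss then proposed, as analogues of the generalized Riemann hypothesis and of the simplicity conjecture, that the same holds for arithmetic $L$-series with finitely many zeros excepted \cite[\S 2]{GOS2}. A correction is needed at places of degree $>1$, see \cite{GOS3,KMU}. After B\"ockle's study of a curve of genus one \cite{BOE}, Kramer-Miller and Upton \cite{KMU} proved the corrected statement for the zeta functions of all ordinary curves.

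Our purpose is to treat Dirichlet characters with no hypothesis of ordinarity. We work over $A=\FF_p[\theta]$, with $p$ any prime.

\subsection{The basic objects}\label{objects}

Put $\pi=1/\theta$. For $a\in A$ monic, $\langle a\rangle=\pi^{\deg a}a$ is a one-unit of $\FF_p[[\pi]]$, so that $\langle a\rangle^k$ is defined for
$$k=\sum_{i\geq0}k_ip^i\in\ZZ_p,\qquad 0\leq k_i\leq p-1.$$
We call the digit $k_i$ {\em inner} if $k_i\notin\{0,p-1\}$.

Let $\FF$ be any field of characteristic $p$. With $t_1,\ldots,t_s\in\FF$ we associate the {\em semi-character}
$$\sigma:A\rightarrow\FF,\qquad \sigma(a)=a(t_1)\cdots a(t_s).$$
Since $a(t)^p=a(t^p)$, we may and do assume that no element occurs more than $p-1$ times among the $t_l$. We let $\kappa$ be the number of distinct $t_l$.

If the $t_l$ are independent variables, $\sigma$ is the map $\sigma_\Sigma$ of \cite{PEL2}. A Dirichlet character modulo $\mathfrak{n}$ with values in $\overline{\FF}_p$, extended by zero, has the form
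$$a\mapsto\prod_{P\mid\mathfrak{n}}a(\zeta_P)^{n_P},\qquad P(\zeta_P)=0,\quad 1\leq n_P\leq p^{\deg P}-1,$$
the product being over the prime divisors of $\mathfrak{n}$. Expanding the $n_P$ in base $p$, we see that it is a semi-character with $\kappa\leq\deg\mathfrak{n}$.

With $A^+(d)$ the set of monic polynomials of degree $d$, we set
$$L(\sigma,k;z)=\sum_{d\geq0}S_dz^d,\qquad S_d=\sum_{a\in A^+(d)}\sigma(a)\langle a\rangle^k\in\FF[[\pi]].$$
This is an entire function of $z$. It is Goss' $L$-series at the point $(z^{-1},-k)$.

\begin{Definition}
{\em We say that $L(\sigma,k;z)$ {\em satisfies the Riemann hypothesis} if, for every large enough $R$, it has at most one zero on the circle $|z|=R$, multiplicities being counted.}
\end{Definition}

In that case all but finitely many zeros are simple and lie in the `real line' $\FF((\pi))$. For Dirichlet characters this gives Conjectures 4 and 5 of \cite{GOS2} at the given exponent, together with the simplicity conjecture.

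\subsection{The role of ordinarity}

The polynomial $L(\sigma,0;z)$ has degree at most $\lfloor s/(p-1)\rfloor$. We call $\sigma$ {\em ordinary} if equality holds, that is, if a certain Hasse--Witt determinant is non-zero. For ordinary $\sigma$ the natural lower bound for the valuation of $S_d$ is attained for large $d$, and one can argue as in \cite{WAN,KMU}.

Otherwise the expected leading term of $S_d$ cancels for all large $d$. What remains is governed by an infinite determinant in $\FF[[\pi]]$, congruent to zero modulo $\pi$, and the problem is to show that it is not zero. We do this without looking for its leading term.

\subsection{Results of the text}

Let $w_1\leq w_2\leq\cdots$ be the sequence made of $s$ zeros followed by the powers $p^i$, each repeated $k_i$ times, and put
$$\varphi(n)=w_1+\cdots+w_n.$$

\medskip

\noindent{\bf Theorem A.} {\em The function $L(\sigma,k;z)$ satisfies the Riemann hypothesis in each of the following cases.
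\begin{enumerate}
\item The exponent $k$ has at least $\kappa$ inner digits.
\item We have $p=2$ or, more generally, $\sigma$ is ordinary.
\item The exponent $k$ is an integer.
\end{enumerate}
In cases (1) and (2), if $k\notin\NN$, the $d$-th zero in order of size has absolute value $|\theta|^{\varphi((p-1)d)}$ for all large $d$.}

\medskip

For a character modulo $\mathfrak{n}$, it is thus enough to exhibit $\deg\mathfrak{n}$ inner digits; all the other digits are arbitrary. An exponent with infinitely many inner digits works for all characters at once. In particular the Riemann hypothesis holds, for every character, at every rational exponent of denominator $<p$ (Corollary \ref{rational}). We also deduce results at the finite places of degree one and for cyclotomic function fields (\S\ref{applications}).

If $k\in\NN$, then $L(\sigma,k;z)$ is a polynomial and Theorem A is empty. There the method gives the degree. Let $\ell_p(k)$ be the sum of the digits of $k$.

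\medskip

\noindent{\bf Theorem B.} {\em If $k\in\NN$ has at least $\kappa$ inner digits, then $L(\sigma,k;z)$ has degree exactly $d=\lfloor(s+\ell_p(k))/(p-1)\rfloor$. In particular $\sum_{a\in A^+(d)}\sigma(a)a^k\neq0$.}

\medskip

These results do not prove Goss' conjecture for Dirichlet characters in full. They do not treat $\FF_q[\theta]$ with $q>p$. For $p$ odd and $\sigma$ non-ordinary, they leave out the non-integral exponents with fewer than $\kappa$ inner digits, which lie in a closed set of Hausdorff dimension $\log2/\log p$. The obstacle is described in \S\ref{perspectives}.

\subsubsection*{Content of the sections}
In \S\ref{preliminaries} we express $L(\sigma,k;z)$ as the characteristic series of a twisted Cartier operator. The kernel of this operator consists of exact differentials which vanish to order at least $k_i$ at $\theta^{p^i}$ for all $i$. In \S\ref{exact} we impose these conditions one at a time. The derivation $d/d\theta^{p^n}$ moves the $n$-th point and fixes all the later ones, and this forces the $n$-th condition to be as transverse as possible (Proposition \ref{recursion}). That is the main step. In \S\ref{polygons} we pass to Newton polygons and prove Theorems A and B.

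Some of the ingredients are classical. Locally exact differentials were used to study $p$-ranks of cyclic covers by Raynaud \cite{RAY} and Tamagawa \cite{TAM}, and covers with generic branch points were studied by Bouw \cite{BOU}. Lowering an order of vanishing by differentiating with respect to the point is familiar from the theory of order sequences \cite{SV}. The use of the trace formula follows Taguchi--Wan \cite{TW} and Kramer-Miller--Upton \cite{KMU}.

\section{Preliminaries}\label{preliminaries}

\subsubsection*{Notation}
\begin{itemize}
\item $\NN=\{0,1,\ldots\}$.
\item $\KK=\FF((\pi))$, with the valuation $v$ such that $v(\pi)=1$.
\item $\KK_n=\FF((\pi^{p^n}))$ and $\xi_n=\theta^{p^n}\in\KK_n$.
\item $T=(t_1-x)\cdots(t_s-x)\in\FF[x]$.
\item $P_n=T\prod_{i\geq n}(1-x/\xi_i)^{k_i}$, an entire function with coefficients in $\KK_n$.
\item $F=P_0=\sum_jF_jx^j$, with $F_j=0$ for $j<0$.
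\end{itemize}

\subsection{Entire functions}

For a non-zero entire function $f=\sum_jf_jx^j\in\KK[[x]]$ and a real number $r\geq0$, put
$$M(f,r)=\max_j\big(jr-v(f_j)\big).$$
Let $N^-(f,r)$ and $N(f,r)$ be the least and the greatest index attaining the maximum. By the theory of Newton polygons, $N(f,r)$ is the number of zeros of $f$ in the disk $v(x)\geq-r$. It is a right-continuous step function of $r$, with left limit $N^-(f,r)$ at $r>0$, and
\begin{equation}\label{jensen}
M(f,r)=M(f,0)+\int_0^rN(f,\rho)\,d\rho.
\end{equation}
Both $M$ and $N$ turn products into sums. Note that $N(F,r)=\#\{l:w_l\leq r\}$.

\subsection{The Cartier operator}

We set
$$\Car\Big(\sum_jf_jx^j\Big)=\sum_jf_{pj+p-1}x^j.$$
This map is $\KK$-linear and satisfies $\Car(g(x^p)f)=g\,\Car(f)$. We call $f$ {\em exact} if $\Car(f)=0$. Call an integer {\em admissible} if it is not congruent to $-1$ modulo $p$; then $f$ is exact when only admissible exponents occur in it.

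Put $\mu(n)=n-\lfloor n/p\rfloor$. For $n\leq n'$, the number of admissible integers in $[n,n')$ is $\mu(n')-\mu(n)$. The function $\mu$ is an increasing bijection from the admissible integers onto $\ZZ$, with inverse
$$\nu(j)=j+\lfloor j/(p-1)\rfloor.$$
We have $\mu(n+p)=\mu(n)+p-1$.

\subsection{The trace formula}

The operator $g\mapsto\Car(Fg)$ has the matrix $(F_{pi-j})_{i,j\geq1}$ with respect to the monomials $x^{j-1}$. The next lemma is a case of the trace formula of Dwork and Anderson \cite{AND,TW}.

\begin{Lemma}\label{trace}
For all $d\geq0$,
$$S_d=(-1)^d\sum_{J}\det(F_{pi-j})_{i,j\in J},$$
where $J$ runs over the sets of $d$ positive integers.
\end{Lemma}

\begin{proof}
For monic $a$, the product of $F(\zeta)$ over the roots $\zeta$ of $a$ is $\sigma(a)\langle a\rangle^k$. Modulo a power of $\pi$, the function $F$ is a polynomial and almost all the minors vanish. So it suffices to prove the corresponding identity for a polynomial $F$ with indeterminate coefficients, which we regard as defined over $\ZZ_p$.

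Let $\Psi=(F_{pi-j})_{i,j\geq0}$. Dwork's formula reads
$$(p^m-1)\operatorname{Tr}(\Psi^m)=\sum_{\zeta^{p^m-1}=1}F(\zeta)F(\zeta^p)\cdots F(\zeta^{p^{m-1}}).$$
Hence $\det(1-z\Psi)/\det(1-pz\Psi)$ is the Euler product over the Frobenius orbits of the roots of unity of order prime to $p$. Reduce modulo $p$. The row $i=0$ contributes the factor $1-F_0z$, which is cancelled by the Euler factor of the prime $\theta$.
\end{proof}

\section{Exact functions with prescribed zeros}\label{exact}

In this section we count the exact entire functions of limited growth which are divisible by $F$. The outcome is Theorem \ref{vanishing}.

\subsection{The defect}

Let $\eta\in\KK[[x]]$ be a non-zero exact entire function divisible by $P_n$. Its {\em defect} at $r\geq0$ is
$$\delta_n(\eta,r)=\mu\big(N(\eta,r)\big)-N(P_n,r).$$

\begin{Lemma}\label{monotone}
The defect is a non-decreasing function of $r$.
\end{Lemma}

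\begin{proof}
For $r>0$, the function $N(P_n,r)$ only jumps at the points $r=p^i$ with $i\geq n$, where it increases by $c=k_i\leq p-1$. At such a point write $N^-=N^-(\eta,r)$ and $N=N(\eta,r)$, so that $N-N^-\geq c$. We must show that $[N^-,N)$ contains at least $c$ admissible integers.

If $N-N^-\geq c+1$ this is clear, because among $c+1\leq p$ consecutive integers at most one is not admissible. Suppose that $N-N^-=c$. After multiplication by a power of $\pi$, the function $\eta(\xi_ix)$ reduces modulo $\pi$ to a non-zero scalar multiple of $x^{N^-}(1-x)^c$. As $c<p$, all the exponents $N^-,\ldots,N$ occur in this polynomial. They are therefore all admissible.
\end{proof}

\begin{Lemma}\label{growth}
For $m\in\ZZ$, the following conditions on $\eta$ are equivalent.
\begin{enumerate}
\item $\delta_n(\eta,r)<m$ for all $r\geq0$.
\item $\delta_n(\eta,r)<m$ for all large $r$.
\item $M(\eta,r)\leq\int_0^r\nu\big(N(P_n,\rho)+m-1\big)\,d\rho+O(1)$ as $r\to\infty$.
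\end{enumerate}
\end{Lemma}

\begin{proof}
Since $N(\eta,r)$ is admissible, the inequality $\delta_n(\eta,r)<m$ means that
$$N(\eta,r)\leq\nu\big(N(P_n,r)+m-1\big).$$
By Lemma \ref{monotone}, this either holds for all $r$, or fails by at least one for all large $r$. Now apply (\ref{jensen}).
\end{proof}

\begin{Definition}
{\em We let $E_n(m)$ consist of zero and of the exact entire functions with coefficients in $\KK_n$ which are divisible by $P_n$ and satisfy the conditions of Lemma \ref{growth}. By condition (3) this is a $\KK_n$-vector space. We denote its dimension by $h_n(m)$.}
\end{Definition}

\subsection{Reduction modulo $\pi$}

Let $V(m)\subset\FF[x]$ be the span of the monomials $x^{\nu(j)}$ with $0\leq j<s+m$. Let $h_T(m)$ be the dimension of the space of multiples of $T$ in $V(m)$. Clearly
\begin{equation}\label{steps}
h_T(m)\leq h_T(m+1)\leq h_T(m)+1.
\end{equation}

\begin{Lemma}\label{reduction}
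We have $h_n(m)\leq h_T(m)$ for all $n$ and $m$.
\end{Lemma}

\begin{proof}
Take a subspace of $E_n(m)$ of finite dimension $h$. Its elements with integral coefficients form a free module of rank $h$ over the valuation ring of $\KK_n$. Their reductions form an $\FF$-vector space of dimension $h$, because an element with zero reduction is $\pi^{p^n}$ times another element of the module.

A non-zero reduction $\overline{\eta}$ is an exact polynomial of degree $N(\eta,0)$. It is divisible by $\overline{P}_n=T$, by Gauss' lemma. Finally $\delta_n(\eta,0)<m$ and $N(P_n,0)=s$, so that $\overline{\eta}\in V(m)$.
\end{proof}

\begin{Lemma}\label{range}
Put $m_0=\lfloor s/p\rfloor$ and $m_1=\kappa-\lfloor(s+\kappa)/p\rfloor$. Then $m_0+m_1\leq\kappa$, and
$$h_T(-m_0)=0,\qquad h_T(m_1)=m_1.$$
\end{Lemma}

\begin{proof}
The inequality is clear. Since $\mu(s)=s-m_0$, the space $V(-m_0)$ consists of the exact polynomials of degree $<s$, which gives the first equality. Likewise $V(m_1)$ consists of the exact polynomials of degree $<s+\kappa$, and has dimension $s+m_1$. It remains to show that it maps onto $\FF[x]/(T)$.

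Every non-zero linear form on $\FF[x]/(T)$ is given by $x^j\mapsto R_j$, where
$$R=\sum_{j\geq0}R_jx^{-j-1}=\frac{g}{T},\qquad g\neq0,\quad\deg g<s.$$
The function $R$ has a pole of order between $1$ and $p-1$, so $R'\neq0$. The denominator of $R'$ has degree at most $s+\kappa$. Hence $R'=-\sum_j(j+1)R_jx^{-j-2}$ has a non-zero term with $j+2\leq s+\kappa$. This $j$ is admissible, so the linear form does not vanish on $V(m_1)$.
\end{proof}

\subsection{A recursion over the digits}

\begin{Proposition}\label{recursion}
For all $n\geq0$ and $m\in\ZZ$,
$$h_n(m)=\max\Big\{h_{n+1}(m+k_n)-k_n,\ \ h_{n+1}\big(m-(p-1-k_n)\big)\Big\}.$$
\end{Proposition}

\begin{proof}
Write $\xi=\xi_n$ and $c=k_n$. For $m'\in\ZZ$, define $W(m')$ exactly as $E_{n+1}(m')$, but allowing coefficients in $\KK_n$.

The elements $1,\xi,\ldots,\xi^{p-1}$ form a basis of $\KK_n$ over $\KK_{n+1}$, and their valuations are distinct modulo $p^{n+1}$. An entire function over $\KK_n$ is thus uniquely a sum $\eta=\sum_{j<p}\xi^j\eta_j$ with $\eta_j$ entire over $\KK_{n+1}$, and $M(\eta,r)=\max_jM(\xi^j\eta_j,r)$. As $P_{n+1}$ is defined over $\KK_{n+1}$, divisibility by $P_{n+1}$ can be tested on the $\eta_j$. The same is true of exactness and of the growth condition. Therefore
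\begin{equation}\label{descent}
W(m')=\bigoplus_{j=0}^{p-1}\xi^jE_{n+1}(m'),\qquad\dim_{\KK_n}W(m')=h_{n+1}(m').
\end{equation}

Put $W=W(m+c)$. We have $P_{n+1}(\xi)\neq0$, and $N(P_n,r)=N(P_{n+1},r)+c$ for large $r$. Hence
$$E_n(m)=\{\eta\in W:\operatorname{ord}_\xi\eta\geq c\}.$$
Multiplication and division by $(x-\xi)^p=x^p-\xi^p$ preserve exactness, and multiplication raises the defect $\delta_{n+1}$ by $p-1$ for large $r$. Hence
$$\{\eta\in W:\operatorname{ord}_\xi\eta\geq p\}=(x-\xi)^p\,W(m+c-p+1).$$
The number of integers in $[0,p-1]$ which occur as the order at $\xi$ of an element of $W$ is therefore
$$e=h_{n+1}(m+c)-h_{n+1}(m+c-p+1).$$

We claim that these integers are $0,1,\ldots,e-1$. Let $\partial$ be the $\KK_{n+1}$-linear derivation of $\KK_n$ with $\partial\xi=1$. Acting on coefficients, it is a derivation of the ring of entire functions over $\KK_n$, and it preserves $W$ by (\ref{descent}). Suppose that $\eta=(x-\xi)^jg$ lies in $W$, with $g(\xi)\neq0$ and $1\leq j\leq p-1$. Then
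$$\partial\eta=-j(x-\xi)^{j-1}g+(x-\xi)^j\partial g$$
is an element of $W$ of order exactly $j-1$. This proves the claim.

It follows that $E_n(m)$ has codimension $\min\{c,e\}$ in $W$, which is the stated formula.
\end{proof}

\begin{Theorem}\label{vanishing}
If $k$ has at least $\kappa$ inner digits, or if $h_T(0)=0$, then $E_0(0)=\{0\}$. If $p=2$, we always have $h_T(0)=0$.
\end{Theorem}

\begin{proof}
If $h_T(0)=0$, apply Lemma \ref{reduction}. If $p=2$, then $s=\kappa$ and $m_1=0$, so $h_T(0)=0$ by Lemma \ref{range}.

Now suppose that at least $\kappa$ of the digits $k_0,\ldots,k_{n-1}$ are inner. Applying Proposition \ref{recursion} $n$ times, we find a partition $\{0,\ldots,n-1\}=I\sqcup I'$ such that
$$h_0(0)=h_n(a-b)-a,\qquad a=\sum_{i\in I}k_i,\quad b=\sum_{i\in I'}(p-1-k_i).$$
An inner digit contributes at least one to $a+b$, whichever part it belongs to. Thus $a+b\geq\kappa\geq m_0+m_1$, and so $a\geq m_1$ or $b\geq m_0$. By (\ref{steps}) and Lemma \ref{range}, we have in the first case
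$$h_T(a-b)\leq h_T(a)\leq h_T(m_1)+(a-m_1)=a,$$
and in the second case
$$h_T(a-b)\leq h_T(-b)+a\leq h_T(-m_0)+a=a.$$
In both cases Lemma \ref{reduction} gives $h_0(0)\leq0$.
\end{proof}

\section{Newton polygons}\label{polygons}

We first treat the polynomial case, where Theorem \ref{vanishing} applies directly. We then use it to show that an infinite determinant is non-zero. The negative integers need a separate argument.

\subsection{Proof of Theorem B}\label{proofB}

Let $k\in\NN$. Then $F$ is a polynomial of degree $D=s+\ell_p(k)$. Put $d=\lfloor D/(p-1)\rfloor$. If $i>d$ and $j\leq i$, then $F_{pi-j}=0$. By Lemma \ref{trace}, $L(\sigma,k;z)$ has degree at most $d$, and
$$S_d=(-1)^d\det(F_{pi-j})_{1\leq i,j\leq d}.$$
This determinant vanishes if and only if $Fg$ is exact for some non-zero polynomial $g$ of degree $<d$. As $D+d=\nu(D)$, this is equivalent to $E_0(0)\neq\{0\}$. Theorem \ref{vanishing} completes the proof. \qed

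\medskip

For $k=0$, the same argument shows that $\sigma$ is ordinary if and only if $h_T(0)=0$.

\subsection{An infinite determinant}

From now on $k\notin\NN$, so that the sequence $(w_l)$ is infinite and unbounded. Each power of $p$ occurs in it at most $p-1$ times, whence $w_{l+p-1}\geq pw_l$.

Expanding the product which defines $F$, we get $v(F_n)\geq\varphi(n)$ for all $n\geq0$. Equality holds for $n\geq s$. Indeed, in that range $\varphi$ is the Newton polygon of $F$. Its side of slope $p^i$ corresponds to the factor $(1-x/\xi_i)^{k_i}$, and none of the binomial coefficients $\binom{k_i}{c}$, $0\leq c\leq k_i$, vanishes modulo $p$.

For $l,j\geq1$ put
$$\varepsilon_l=\Big\lfloor\frac{w_{(p-1)(l+1)+1}-w_{(p-1)l}}{2}\Big\rfloor,\qquad
\omega_j=\sum_{l<j}\big(w_{(p-1)l}+\varepsilon_l\big).$$
Then $\varepsilon_l\geq0$ and $\varepsilon_l\to\infty$. We normalize the matrix of Lemma \ref{trace} by setting
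$$U_{ij}=\pi^{\omega_j-\omega_i-\varphi((p-1)i)}F_{pi-j}.$$
With $U_J=(U_{ij})_{i,j\in J}$, that lemma becomes
\begin{equation}\label{minors}
S_d=(-1)^d\sum_{|J|=d}\pi^{\sum_{i\in J}\varphi((p-1)i)}\det U_J.
\end{equation}

\begin{Lemma}\label{estimates}
For all $i,j\geq1$ we have
$$v(U_{ij})\geq\sum_{\min\{i,j\}\leq l<\max\{i,j\}}\varepsilon_l.$$
Moreover, $v(U_{ii})=0$ if $(p-1)i\geq s$.
\end{Lemma}

\begin{proof}
The diagonal entries were dealt with above, and $U_{ij}=0$ if $j>pi$. If $i<j\leq pi$, then
$$\varphi(pi-j)-\varphi((p-1)i)\geq-(j-i)w_{(p-1)i}\geq-\sum_{i\leq l<j}w_{(p-1)l}.$$
If $j<i$, then
$$\varphi(pi-j)-\varphi((p-1)i)\geq(i-j)w_{(p-1)i+1}\geq\sum_{j\leq l<i}\big(w_{(p-1)l}+2\varepsilon_l\big).$$
In both cases it remains to add $\omega_j-\omega_i$.
\end{proof}

In particular $v(S_d)\geq\sum_{i\leq d}\varphi((p-1)i)$, so that $v(S_d)/d\to\infty$.

\begin{Proposition}\label{determinant}
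If $E_0(0)=\{0\}$, the valuation of $\det U_{\{1,\ldots,d\}}$ is finite and independent of $d$, for all large $d$.
\end{Proposition}

\begin{proof}
Choose $d_0\geq1$ such that $(p-1)d_0\geq s$ and $\varepsilon_l\geq1$ for all $l\geq d_0$. For $d_0<d\leq\infty$, write
$$(U_{ij})_{i,j\leq d}=\begin{pmatrix}H&B_d\\ C_d&D_d\end{pmatrix},$$
with $H$ of size $d_0$. By Lemma \ref{estimates}, $D_d$ is congruent modulo $\pi$ to an invertible diagonal matrix. It thus has an inverse with integral entries, given by a geometric series. Put $H_d=H-B_dD_d^{-1}C_d$. For finite $d$ we have
$$v(\det U_{\{1,\ldots,d\}})=v(\det H_d).$$
Modulo any power of $\pi$, only finitely many off-diagonal entries of $U$ are non-zero. Hence $H_\infty$ is well defined and $H_d\to H_\infty$. It suffices to prove that $\det H_\infty\neq0$.

Suppose that $H_\infty c'=0$ with $c'\neq0$. Then $c=(c',-D_\infty^{-1}C_\infty c')$ is a non-zero sequence $(c_j)_{j\geq1}$ which tends to zero and satisfies $Uc=0$. The function
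$$g=\sum_{j\geq1}c_j\pi^{\omega_j}x^{j-1}$$
is entire, and $Uc=0$ says that $Fg$ is exact. We compare the growth of $g$ with
$$\Theta(r)=\sum_{l\geq1}\max\{0,r-w_{(p-1)l}\}=\int_0^r\Big\lfloor\frac{N(F,\rho)}{p-1}\Big\rfloor d\rho.$$
For each $j$, the quantity $(j-1)r-\omega_j-\Theta(r)$ is non-positive, and tends to $-\infty$ as $r\to\infty$. Since $v(c_j)\to\infty$, we obtain
\begin{equation}\label{small}
M(g,r)-\Theta(r)\longrightarrow-\infty.
\end{equation}

On the other hand $Fg\notin E_0(0)$. By Lemma \ref{monotone}, $\delta_0(Fg,r)\geq0$ for all large $r$. This means that $N(Fg,r)\geq\nu(N(F,r))$, that is,
$$N(g,r)\geq\Big\lfloor\frac{N(F,r)}{p-1}\Big\rfloor.$$
By (\ref{jensen}), $M(g,r)-\Theta(r)$ is bounded below. This contradicts (\ref{small}).
\end{proof}

\begin{proof}[Proof of Theorem A, cases (1) and (2)]
We may assume that $k\notin\NN$. By Theorem \ref{vanishing} and the end of \S\ref{proofB}, we have $E_0(0)=\{0\}$. Let $\gamma$ be the eventual valuation given by Proposition \ref{determinant}.

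All the minors in (\ref{minors}) are integral. If $J\neq\{1,\ldots,d\}$, the exponent of $\pi$ exceeds the one attached to $\{1,\ldots,d\}$ by at least $\varphi((p-1)(d+1))-\varphi((p-1)d)$, and this tends to infinity. Hence, for all large $d$,
$$v(S_d)=\gamma+\sum_{i\leq d}\varphi((p-1)i).$$
The differences $v(S_d)-v(S_{d-1})=\varphi((p-1)d)$ increase strictly to infinity. So every point $(d,v(S_d))$ with $d$ large is a vertex of the Newton polygon of $L(\sigma,k;z)$. Its $d$-th side then has length one and slope $\varphi((p-1)d)$, sides being counted with their lengths. Both assertions follow.
\end{proof}

\subsection{Negative integers}

Put $b_i(X)=\prod_{j<i}(X-\theta^{p^j})$ and $l_i=\prod_{j=1}^i(\theta-\theta^{p^j})$. For independent variables $\underline{X}=(X_1,\ldots,X_n)$, write $\boldsymbol{b}_i=b_i(X_1)\cdots b_i(X_n)$.

We use the several variable form of Anderson's log-algebraicity theorem, due to Angl\`es, Pellarin and Tavares Ribeiro \cite[Theorem 4.6 and \S5]{APTR}. It states that there is a polynomial $Q\in\FF_p[\theta,\underline{X},z]$ such that
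\begin{equation}\label{logalg}
\sum_{d\geq0}z^d\sum_{a\in A^+(d)}\frac{a(X_1)\cdots a(X_n)}{a}=\sum_{i\geq0}\frac{\boldsymbol{b}_i}{l_i}\,z^i\,Q(\theta^{p^i},\underline{X},z).
\end{equation}

\begin{proof}[Proof of Theorem A, case (3)]
We may assume that $k=-w$ with $w\geq1$. Choose $e$ with $p^e>w$ and take $n=s+p^e-w$. Let $m=\deg_zQ$.

For $d\geq m$ put $Y=\theta^{p^{d-m}}$. For $0\leq j\leq m$, the quantities $\boldsymbol{b}_{d-j}/\boldsymbol{b}_{d-m}$, $l_d/l_{d-j}$ and $\theta^{p^{d-j}}$ are given by polynomials in $\theta,\underline{X},Y$ which do not depend on $d$. So the coefficient of $z^d$ in (\ref{logalg}) equals
$$\frac{\boldsymbol{b}_{d-m}}{l_d}\,G(\theta^{p^{d-m}}),$$
with $G\in A[\underline{X}][Y]$ independent of $d$.

In an algebraic closure of $\KK$, specialize $s$ of the variables to the $t_l^{1/p^e}$ and the others to $\theta^{1/p^e}$. The $p^e$-th power of the above coefficient becomes
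$$\sum_{a\in A^+(d)}\sigma(a)a^{-w}=\pi^{wd}S_d.$$
If $G$ specializes to zero, $L(\sigma,k;z)$ is a polynomial and we are done.

Otherwise, note that the chosen values all have absolute value $<|\theta|$. The valuations of $\boldsymbol{b}_{d-m}$, $l_d$ and $G(\theta^{p^{d-m}})$ are therefore affine functions of $p^d$, for large $d$. We obtain
$$v(S_d)=\alpha p^d-wd+\beta$$
for large $d$, with constants $\alpha,\beta$. Since $v(S_d)/d\to\infty$, we have $\alpha>0$. The differences $v(S_d)-v(S_{d-1})$ again increase strictly to infinity, and we conclude as before.
\end{proof}

\section{Applications and perspectives}

\subsection{Some consequences of Theorem A}\label{applications}

\begin{Corollary}\label{rational}
If $k$ is a rational number with denominator $<p$, then $L(\sigma,k;z)$ satisfies the Riemann hypothesis for every $\sigma$.
\end{Corollary}

\begin{proof}
We may assume that the denominator $m$ is at least $2$. For large $i$ we have $\sum_{j\geq i}k_jp^{j-i}=-r_i/m$, with an integer $r_i$ such that $0<r_i<m$. Then
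$$mk_i=pr_{i+1}-r_i>0,\qquad m(p-1-k_i)=p(m-r_{i+1})-(m-r_i)>0.$$
So all but finitely many digits are inner.
\end{proof}

Goss also stated his conjectures for the interpolations at finite places. At the place $\theta$ these are the series
$$\sum_{\substack{a\text{ monic}\\ a(0)\neq0}}\sigma(a)\,a(0)^j\Big(\frac{a}{a(0)}\Big)^kz^{\deg a}\in\FF[[\theta]][[z]],\qquad j\in\ZZ/(p-1)\ZZ,\quad k\in\ZZ_p.$$
The other places of degree one are obtained by translating $\theta$.

\begin{Corollary}
These series satisfy the $\theta$-adic Riemann hypothesis if $k$ has at least $\kappa+1$ inner digits, if $p=2$, or if $k\in\ZZ$.
\end{Corollary}

\begin{proof}
Changing $j$, we may assume that no $t_l$ is zero. The map $a\mapsto a^*=\theta^{\deg a}a(1/\theta)/a(0)$ is an involution of the monic polynomials prime to $\theta$. We have
$$a(0)=\frac{1}{a^*(0)},\qquad a(t)=\frac{t^{\deg a}a^*(1/t)}{a^*(0)},$$
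and $a/a(0)$ is obtained from $\langle a^*\rangle$ by replacing $\pi$ with $\theta$. After this replacement, our series is $L(\sigma^*,k;t_1\cdots t_sz)$, where
$$\sigma^*(a)=a(0)^{j'}\prod_la(1/t_l),\qquad 1\leq j'\leq p-1,\quad j'\equiv-j-s\pmod{p-1}.$$
This semi-character involves at most $\kappa+1$ distinct points, and Theorem A applies.
\end{proof}

\begin{Corollary}
Suppose that $k$ has at least $\deg\mathfrak{n}$ inner digits, that $p=2$, or that $k\in\ZZ$. Then the zeros in $z$, at the exponent $k$, of the Goss zeta function of the $\mathfrak{n}$-th cyclotomic function field generate a finite extension of $\FF_p((\pi))$.
\end{Corollary}

\begin{proof}
Let $p^e$ be the order of the Sylow $p$-subgroup of $\Delta=(A/\mathfrak{n})^\times$. For a prime $P\nmid\mathfrak{n}$ of order $f$ in $\Delta$, put $Z=\langle P\rangle^kz^{\deg P}$. The inverse of the Euler factor above $P$ is
$$(1-Z^f)^{|\Delta|/f}=\prod_{\chi:\Delta\to\overline{\FF}_p^\times}\big(1-\chi(P)Z\big)^{p^e}.$$
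Up to a rational function of $z$, the zeta function is therefore $\prod_\chi L(\chi,k;z)^{p^e}$. By Theorem A, all but finitely many of its zeros lie in $\FF((\pi))$, for one finite field $\FF$.
\end{proof}

\subsection{The remaining exponents}\label{perspectives}

Some hypothesis on the digits is necessary in Theorem \ref{vanishing} and in Theorem B. Let $p$ be odd and take $\sigma(a)=\prod_{c\in\FF_p}a(c)$, so that $T=x-x^p$ is exact. If $k$ has no inner digit, the function
$$\eta=T\prod_{k_i=p-1}(1-x/\xi_i)^p$$
is exact and divisible by $F$, and its defect is $-1$. So $E_0(0)\neq\{0\}$.

This does not contradict the Riemann hypothesis, as the case $k=-1$ shows. But when $E_0(0)\neq\{0\}$, the Newton polygon also depends on the iterates of $g\mapsto\Car(Fg)$. Their kernels involve orders of vanishing at least $p$, which the derivation used in Proposition \ref{recursion} does not lower one step at a time. The same difficulty arises over $\FF_q$ for $q>p$.

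\begin{Question}
Let $\sigma$ be non-ordinary, and let $k\in\ZZ_p\setminus\ZZ$ have fewer than $\kappa$ inner digits. Does $L(\sigma,k;z)$ satisfy the Riemann hypothesis?
\end{Question}

By Theorem A, this is all that remains of Goss' conjecture for the Dirichlet characters of $\FF_p[\theta]$ at the infinite place.

\begin{thebibliography}{99}

\bibitem{AND} G. W. Anderson. {\em An elementary approach to $L$-functions mod $p$.} J. Number Theory 80 (2000), 291--303.

\bibitem{AP} B. Angl\`es and F. Pellarin. {\em Functional identities for $L$-series values in positive characteristic.} J. Number Theory 142 (2014), 223--251.

\bibitem{APTR} B. Angl\`es, F. Pellarin and F. Tavares Ribeiro. {\em Anderson--Stark units for $\FF_q[\theta]$.} Trans. Amer. Math. Soc. 370 (2018), 1603--1627; arXiv:1501.06804.

\bibitem{BOE} G. B\"ockle. {\em The distribution of the zeros of the Goss zeta-function for $A=\FF_2[x,y]/(y^2+y+x^3+x+1)$.} Math. Z. 275 (2013), 835--861.

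\bibitem{BOU} I. Bouw. {\em The $p$-rank of ramified covers of curves.} Compositio Math. 126 (2001), 295--322.

\bibitem{DV} J. Diaz-Vargas. {\em Riemann hypothesis for $\FF_p[T]$.} J. Number Theory 59 (1996), 313--318.

\bibitem{GOS1} D. Goss. {\em Basic structures of function field arithmetic.} Springer, 1996.

\bibitem{GOS2} D. Goss. {\em A Riemann hypothesis for characteristic $p$ $L$-functions.} J. Number Theory 82 (2000), 299--322; arXiv:math/9907019.

\bibitem{GOS3} D. Goss. {\em The impact of the infinite primes on the Riemann hypothesis for characteristic $p$ $L$-series.} arXiv:math/0105261.

\bibitem{KMU} J. Kramer-Miller and J. Upton. {\em Zeros of the Goss zeta function.} arXiv:2312.01264.

\bibitem{PEL1} F. Pellarin. {\em Values of certain $L$-series in positive characteristic.} Ann. of Math. 176 (2012), 2055--2093.

\bibitem{PEL2} F. Pellarin. {\em The analytic theory of vectorial Drinfeld modular forms.} arXiv preprint, October 2019.

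\bibitem{RAY} M. Raynaud. {\em Sections des fibr\'es vectoriels sur une courbe.} Bull. Soc. Math. France 110 (1982), 103--125.

\bibitem{SHE} J. Sheats. {\em The Riemann hypothesis for the Goss zeta function for $\FF_q[T]$.} J. Number Theory 71 (1998), 121--157.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch. {\em Weierstrass points and curves over finite fields.} Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{TW} Y. Taguchi and D. Wan. {\em $L$-functions of $\varphi$-sheaves and Drinfeld modules.} J. Amer. Math. Soc. 9 (1996), 755--781.

\bibitem{TAM} A. Tamagawa. {\em On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$.} In: Galois groups and fundamental groups, MSRI Publ. 41 (2003), 47--105.

\bibitem{WAN} D. Wan. {\em On the Riemann hypothesis for the characteristic $p$ zeta function.} J. Number Theory 58 (1996), 196--212.

\end{thebibliography}

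\end{document}
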